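\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Nr}{\mathrm{Nr}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fP}{\mathfrak P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
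\newcommand{\cT}{\mathcal T}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\M}{\mathbb M}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\bs}{\backslash}
\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Quadrics, quaternion quotient graphs and modular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G$ be the unit group of an Eichler order in a quaternion division
algebra over $\F_q(T)$ which is split at infinity. We determine the
quotient of the Bruhat-Tits tree by $\G$ in closed form, for every $q$,
every discriminant and every level. The same method gives equations for
the modular curves of $\cD$-elliptic sheaves of every discriminant.
\end{abstract}

\maketitle

\section{Introduction}

A maximal order in an indefinite quaternion division algebra over $\Q$
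gives rise to a compact quotient of the upper half-plane, a Shimura
curve. There are classical formulas for its genus and for the number of
its elliptic points \cite[Ch. IV]{Vigneras}. Finer information, such as a
fundamental domain or an equation of the curve, is obtained by a separate
computation for each discriminant; cf. \cite{AB}. We will show that over
$\F_q(T)$ both problems have answers which are uniform in the
discriminant.

\vspace{0.1in}

Put $A=\F_q[T]$, $F=\F_q(T)$ and $F_\infty=\F_q((1/T))$. Let $D$ be a
quaternion division algebra over $F$ which splits over $F_\infty$. Write
$R$ for its set of ramified places and $\fr\in A$ for its monic
discriminant. Let $\fn\in A$ be monic and prime to $\fr$, and let
$\La\subset D$ be an Eichler $A$-order of level $\fn$; the case $\fn=1$ is
that of a maximal order. Put
\[
\fd=\fr\fn,\qquad N=\deg\fd,\qquad \G=\La^\times .
\]
The group $\G$ acts on the Bruhat-Tits tree $\cT$ of $\PGL_2(F_\infty)$,
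and the finite graph $\G\bs\cT$ takes the place of a fundamental domain.

For $\fn=1$, Papikian proved that $\G\bs\cT$ has no loops and that its
vertices have degree $1$ or $q+1$, and he computed its first Betti number
and the number of vertices of each degree; see \cite[Thm. 3.4]{PapTrees}
and \cite{PapLocal}. These invariants identify the graph in a few small
cases. B\"ockle and Butenuth \cite{BB} gave an algorithm which computes
the graph for a given $R$ by constructing a fundamental domain in $\cT$.
Arenas-Carmona \cite{AC} found the degrees of the vertices over an
arbitrary global function field, and a recursion for the quotient graphs
of the split algebra over $\F_q(T)$. As far as we know, no closed
description of $\G\bs\cT$ for general $R$ has been given.

\vspace{0.1in}

Our main result (Theorem \ref{thmMain}) is such a description, with no
restriction on $q$, $R$ or $\fn$. It is easiest to state when $q$ and
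$N=2m+3$ are odd and $\fn=1$. Choose $\delta\in A/\fr$ which is a
non-square modulo every prime factor of $\fr$. Let $\Sigma$ be the set of
$m$-dimensional $\F_q$-subspaces $W\subset A/\fr$ such that
\[
\deg(\delta f^2\bmod \fr)\leq N-3\qquad\text{for all } f\in W .
\]
Thus $\Sigma$ consists of linear spaces on an intersection of two
quadrics. The graph $\G\bs\cT$ is bipartite and $(q+1)$-regular, and each
of its two sides is a copy of $\Sigma$. Distinct subspaces $W$, $W'$ on
opposite sides are adjacent if and only if
\[
\dim(W+W')=m+1\quad\text{and}\quad
\deg(\delta f^2\bmod\fr)\leq N-2\ \text{ for all } f\in W+W',
\]
and then one edge joins them. All other edges join the two copies of the
same subspace.

The theorem also exhibits the terminal vertices (Corollary
\ref{corTerm}), and shows that for $N\neq3$ at most two edges join any two
vertices (Corollary \ref{corMult}). Applying the method over extensions
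of $F$, we obtain for every $R$ an explicit birational model over $F$ of
the modular curve $X^R$ of $\cD$-elliptic sheaves (Theorem
\ref{thmCurve}). Equations for $X^R$ were found in special cases in
\cite{PapLocal}; for shtukas attached to the split algebra see \cite{dF}
and \cite{LW}. In \S\ref{SecEx} we write out the cases $N\leq5$. Our
arguments use that the base curve is $\P^1$ and that $\infty$ has degree
one, and we make no claim for other function fields.

The idea of passing to linear spaces on two quadrics comes from the
theory of vector bundles. Over an algebraically closed field of
characteristic zero, Casagrande \cite{Cas}, building on Desale and Ramanan
\cite{DR}, described in this way the stable parabolic bundles of rank two
on $\P^1$ with an odd number of marked points. Proposition
\ref{propCore}(1) is a version of her theorem for quaternion orders in
positive characteristic. Its proof is different, and uses a form of
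hyperbolic reduction; cf. \cite{Kuz}. Hecke correspondences for parabolic
bundles on $\P^1$ were described by Kontsevich \cite{Kon} for four points,
by Donagi and Pantev \cite{DP} for five points, and birationally in
general by Etingof, Frenkel and Kazhdan \cite{EFK}. What makes an exact
description possible here is that all the orders we meet in a division
algebra are stable.

\section{Preliminaries}

\subsection{Quaternion algebras}
We write $u\mapsto\bar u$ for the canonical involution of a quaternion or
quadratic algebra, $\Tr$ and $\Nr$ for the reduced trace and norm, and
$\langle u,v\rangle=\Tr(u\bar v)$. For a quadratic form $Q$ we put
$Q(u,v)=Q(u+v)-Q(u)-Q(v)$.

\begin{lem}\label{lemIsom}
Let $H$ be a quaternion algebra over a field. An isometry $\sigma$ of
$(H,\Nr)$ which fixes $1$ is an inner automorphism, or an inner
automorphism composed with $u\mapsto \bar u$.
\end{lem}
\begin{proof}
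Write $H=J\oplus Jj$, where $J$ is a separable quadratic subalgebra with
generator $\xi$ and $jb=\bar bj$ for $b\in J$. The element $\sigma(\xi)$
is not a scalar and has the same trace and norm as $\xi$, so it is
conjugate to $\xi$. We may therefore assume that $\sigma$ fixes $J$. On
$J^\perp=Jj$ it is then given by $bj\mapsto cbj$ or $bj\mapsto c\bar bj$
with $\Nr(c)=1$. By Hilbert's Theorem 90, conjugation by an element of
$J^\times$ reduces us to $c=1$. Since $a+bj\mapsto a+\bar bj$ is an
anti-automorphism, the Skolem--Noether theorem finishes the proof.
\end{proof}

\subsection{Oriented orders}\label{ssOr}
Until the end of \S\ref{SecCore} we work with a field $L$, a quaternion
algebra $D$ over $L(T)$ and a monic $\fd\in L[T]$ of degree $N$, in one of
two situations:
\begin{itemize}
\item[(a)] $L=\F_q$, and $D$ and $\fd$ are as in the introduction;
\item[(b)] $L$ is separably closed, $D=\M_2(L(T))$, and $\fd$ is
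separable of odd degree $N\geq 3$.
\end{itemize}
Situation (b) is needed only for \S\ref{SecMC}. Define $m\geq0$ by
\[
N=2m+3\quad\text{or}\quad N=2m+2 .
\]

For a finite place $x$ of $L(T)$, let $\cB_x$ be the unramified quadratic
extension of the completed local ring $\cO_x$ if $D$ ramifies at $x$, and
$\cO_x\times\cO_x$ otherwise. An Eichler order $\La$ of reduced
discriminant $\fd$ has completions
\begin{equation}\label{eqLocal}
\La_x=\cB_x\oplus\cB_xj,\qquad j^2=\fd,\qquad jb=\bar bj ,
\end{equation}
with $\Nr(a+bj)=\Nr(a)-\fd\,\Nr(b)$. The normalizer of $\La_x$ is
generated by the scalars, $\La_x^\times$ and $j$; see
\cite[Ch. II]{Vigneras} or \cite[Ch. 23]{Voight}. Put
\[
B=\prod_{x\mid\fd}\cB_x/\fd\cB_x .
\]
This is an \'etale quadratic algebra over $L[T]/\fd$. In situation (a),
\[
B=\prod_{x\in R}\F_{q^{2\deg x}}\ \times\ A/\fn\ \times\ A/\fn .
\]

By an \emph{order} we will mean a pair $\cA=(M,M_\infty)$, where
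$M\subset D$ is an Eichler $L[T]$-order of reduced discriminant $\fd$ and
$M_\infty$ is a maximal order of $D_\infty$. We regard $\cA$ as a vector
bundle on $\P^1_L$; it has rank $4$ and degree $-N$. For a lattice such as
$\cA$ we write
\[
\cA[i]=H^0(\cA(i))=M\cap T^iM_\infty .
\]
The \emph{leading term} of $u\in\cA[i]$ is the image of $T^{-i}u$ in
$M_\infty/T^{-1}M_\infty$. A \emph{frame} is an algebra isomorphism of
$M_\infty/T^{-1}M_\infty$ with $\M_2(L)$. An \emph{orientation} is a
surjective $L[T]$-linear map $\phi:M\to B$ with $\phi(1)=1$ and
$\Nr(\phi(u))\equiv\Nr(u)\bmod\fd$. Isomorphisms of orders, with any of
these structures, are inner automorphisms of $D$.

\begin{lem}\label{lemOr}
An orientation is a ring homomorphism with kernel $\fP=\fd M^\#$, where
$M^\#$ is the dual of $M$ under $\langle\ ,\ \rangle$. We have
$\fP^2=\fd M$. Any two oriented orders are locally conjugate at every
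place.
\end{lem}
\begin{proof}
In terms of \eqref{eqLocal}, the maps $a+bj\mapsto a$ define an
orientation $\phi_0$, which is a ring homomorphism with local kernels
$\La_xj=\fd\La_x^\#$. The pairing on $B$ is perfect, so the kernel of any
orientation $\phi$ is the radical of $\langle\ ,\ \rangle$ modulo $\fd$.
Hence $\phi=\sigma\phi_0$ for an isometry $\sigma$ of $B$ fixing $1$. Such
a $\sigma$ takes a generator of $B$ to a root of its characteristic
polynomial, so it is an algebra automorphism. At each $x\mid\fd$ it is
therefore the identity or the involution, and conjugation by $j$ induces
the involution.
\end{proof}

We extend $\fP$ to a sheaf on $\P^1_L$ by using $M_\infty$ at infinity.
Two oriented orders $\cA$, $\cA'$ are \emph{neighbours at} a rational
point $z$ which is not a zero of $\fd$ if they agree away from $z$,
orientations included, and in a suitable basis
\begin{equation}\label{eqNb}
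\cA_z=\begin{pmatrix}\cO_z&\cO_z\\ \cO_z&\cO_z\end{pmatrix},\qquad
\cA'_z=\begin{pmatrix}\cO_z&\pi^{-1}\cO_z\\ \pi\cO_z&\cO_z\end{pmatrix},
\end{equation}
where $\pi$ is a uniformizer. The lattices $\cA_z\cap\cA'_z$ and
$\cA_z+\cA'_z$ are dual to each other. On $\cA_z+\cA'_z$ the trace is
integral and the norm has at most a simple pole. Its polar part is a
product $bc$ of two $L$-linear forms, with kernels $\cA_z$ and $\cA'_z$
respectively.

Fix an oriented order $\cD$. Given another one, $\cA$, choose $g_x$
conjugating $\cD_x$ to $\cA_x$ compatibly with the orientations, with
$g_x=1$ for almost all $x$. Each $g_x$ is unique up to scalars and
$\cD_x^\times$, so the \emph{parity}
\[
\eps(\cA)=\sum_x\deg(x)\,\ord_x\Nr(g_x)\in\Z/2\Z
\]
is well defined. By the product formula it is an isomorphism invariant.
Neighbours have opposite parities. If $\bar\cA$ denotes $\cA$ with the
orientation $u\mapsto\phi(\bar u)$, then $\eps(\bar\cA)=\eps(\cA)+N$.

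We call $\cA$ \emph{stable} if $H^1(\cA(m))=0$. Since
$\fP\cong\cA^\vee(-N)$, Serre duality shows that this is equivalent to
\begin{equation}\label{eqStable}
\fP[N-m-2]=0 .
\end{equation}
In situation (a) \emph{every order is stable}. Indeed, an element of
$\fP[N-m-2]$ has norm divisible by $\fd$ and of degree at most
$2(N-m-2)<N$, and $D$ is a division algebra.

\subsection{Admissible subspaces}
We identify $L[T]/\fd$ with the polynomials of degree less than $N$, so
that $\Tr(u)$ and $\Nr(u)$ are polynomials for $u\in B$. Let $[f]_i$ be
the coefficient of $T^i$ in $f$, and put
\[
Q(u)=[\Nr(u)]_{N-1}\qquad(u\in B).
\]
Every non-zero ideal of $L[T]/\fd$ contains an element of degree $N-1$.
Hence $Q$ is a non-degenerate quadratic form on the $2N$-dimensional
$L$-space $B$. Orthogonal complements in $B$ refer to $Q$. The complement
of an $L[T]$-submodule is again a submodule.

\begin{defn}\label{defAdm}
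An $L$-subspace $U\subset B$ is \emph{admissible} if
\begin{enumerate}
\item $\dim U=4m+4-N$, which is $N-2$ for odd $N$ and $N$ for even $N$;
\item $U$ contains $1,T,\dots,T^m$;
\item $\deg\Nr(u)\leq 2m$ for all $u\in U$;
\item $U$ contains no non-zero $L[T]$-submodule of $B$.
\end{enumerate}

For odd $N$, a \emph{link} is a subspace $E\subset B$ of dimension $N-1$
on which $\deg\Tr\leq m$ and $\deg\Nr\leq N-2$. It \emph{joins} the
admissible subspaces $U$ and $U'$ if the quadratic form $[\Nr]_{N-2}$ on
$E$ is a product of two linear forms with kernels $U$ and $U'$.

For even $N$, a \emph{marking} of an admissible subspace $U$ is a linear
map $\la:U\to\M_2(L)$ such that $\det\la(u)=[\Nr(u)]_{2m}$ for all $u$,
$\la(T^m)=1$, and $\la(T^i)=0$ for $i<m$.
\end{defn}

Polarizing against $T^m$ shows that a marking satisfies
$\Tr\la(u)=[T^m\Tr(u)]_{2m}$.

\begin{lem}\label{lemAuto}
Condition $(4)$ follows from $(2)$ and $(3)$ if $\fd$ is separable, and
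also if $\Nr$ has no non-trivial zero on $U$.
\end{lem}
\begin{proof}
Let $P\subset U$ be a simple submodule, killed by the prime $\fp$. By (2)
and (3), the ideal $\Tr(P)$ consists of elements of degree at most
$2m<N-1$, so it is zero. Squares span $L[T]/\fp$ over $L$. Hence for
$u\in P$ the elements $\Nr(au)=a^2\Nr(u)$ span an ideal, which is zero for
the same reason. Thus $\Nr(u)=0$ and $u^2=0$. If $\fd$ is separable, $B$
is reduced. In both cases $u=0$.
\end{proof}

\section{Orders and subspaces}\label{SecCore}

Let $\cA$ be a stable oriented order, and put
\[
U(\cA)=\phi(\cA[m])\subset B .
\]
By \eqref{eqStable}, $\phi$ is injective on $\cA[m]$, and even on
$\cA[m+1]$ if $N$ is odd. By Riemann--Roch, $\dim U(\cA)=4m+4-N$.
Conditions (2) and (3) of Definition \ref{defAdm} are clear, and Lemma
\ref{lemAuto} gives (4). So $U(\cA)$ is admissible. If $N$ is even and
$\cA$ is framed, the leading term is a marking of $U(\cA)$.

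\begin{prop}\label{propCore}\hfill
\begin{enumerate}
\item Let $N$ be odd. Then $\cA\mapsto(U(\cA),\eps(\cA))$ is a bijection
from the isomorphism classes of stable oriented orders to the pairs
$(U,\eps)$ with $U$ admissible and $\eps\in\Z/2\Z$. A stable oriented
order has no non-trivial automorphism.
\item Let $N$ be even. The construction above is a bijection from the
isomorphism classes of framed oriented orders to the marked admissible
subspaces $(U,\la)$.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Step 1: a quadratic bundle.} Let $U$ be admissible, and marked if
$N$ is even. We define a space $V$, linear maps $\alpha,\beta:U\to V$, and
a quadratic map $\nu$ from $V$ to the polynomials of degree at most
$2m+2$. For odd $N$, put
\[
V=U^\perp,\qquad \alpha u=u,\qquad\beta u=Tu,\qquad\nu=\Nr .
\]
For even $N$ we have $U^\perp=U$, and we put
\begin{gather*}
V=\{(w,X)\in B\times\M_2(L)\mid Q(w,u)=\langle X,\la(u)\rangle
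\text{ for all }u\in U\},\\
\alpha u=(u,0),\qquad\beta u=(Tu,\la(u)),\qquad
\nu(w,X)=\Nr(w)+\det(X)\,\fd .
\end{gather*}
By Definition \ref{defAdm}, $\alpha$ and $\beta$ take values in $V$, and
$\dim V=\dim U+4$. The form $[\nu]_{2m+2}$ induces a non-degenerate form
on $V/\alpha U$, namely $(U^\perp/U,Q)$ for odd $N$ and $(\M_2(L),\det)$
for even $N$. For $u\in U$ and $v\in V$,
\begin{equation}\label{eqRel}
\nu(\beta u,v)=T\nu(\alpha u,v),\qquad\nu(\beta u)=T^2\nu(\alpha u).
\end{equation}
Indeed, in each equation the two sides have degree at most $2m+2$ and are
congruent modulo $\fd$, and when $2m+2=N$ they have the same coefficient
of $T^N$.

Define a sheaf $\cM$ on $\P^1_L$ by the exact sequence
\begin{equation}\label{eqRes}
0\to U\otimes\cO(-1)\xrightarrow{\ T\alpha-\beta\ }V\otimes\cO
\to\cM(m+1)\to0 .
\end{equation}
The first map is injective on every geometric fibre. At $\infty$ it is
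$\alpha$. At a finite point, a vector in its kernel is an eigenvector of
$T$ lying in $U\otimes\bar L$. This is excluded by (4), because the
largest $T$-stable subspace of $U$ commutes with extension of scalars. So
$\cM$ is a vector bundle of rank $4$ and degree $\dim U-4(m+1)=-N$.

Let $M$ be its module of sections over $\A^1$. Its completion $M_\infty$
at infinity is spanned by $T^{-m-1}V$. By \eqref{eqRel}, $\nu$ induces a
quadratic form $\cM\to\cO$, whose fibre at $\infty$ is the above form on
$V/\alpha U$. The projection $V\to B$ induces an $L[T]$-linear map
$\phi:M\to B$ with $\Nr\circ\phi\equiv\nu\bmod\fd$. The image of $\phi$
contains $U^\perp$, so its complement is a submodule contained in $U$.
Hence $\phi$ is surjective.

Finally, $e=\alpha(1)\in M$ satisfies $\nu(e)=1$ and $\phi(e)=1$. Since
$\beta(T^i)=\alpha(T^{i+1})$ for $i<m$, we have $T^{m+1}e=\beta(T^m)$.
Thus $e\in M_\infty$, and for even $N$ its image in the fibre $\M_2(L)$
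is $1$.

\emph{Step 2: injectivity.} Suppose that $U=U(\cA)$, with its marking if
$N$ is even. Send $u\in\cA[m+1]$ to $\phi(u)$, paired with the leading
term of $u$ if $N$ is even. This is an injection into $V$, hence a
bijection by dimension. It turns $\Nr$ into $\nu$, the inclusion of
$\cA[m]$ into $\alpha$, and multiplication by $T$ into $\beta$. Since
$H^1(\cA(m))=0$, the bundle $\cA(m+1)$ is a sum of line bundles of
non-negative degree, and \eqref{eqRes} is its standard resolution.
Therefore $(\cM,\nu,\phi,e)\cong(\cA,\Nr,\phi,1)$, compatibly with the
frame if there is one.

Two orders with the same data are thus related by an isometry of $D$
which fixes $1$ and respects orientations and frames. Apply Lemma
\ref{lemIsom}. For even $N$ the isometry cannot be an anti-automorphism,
since frames are algebra isomorphisms onto a non-commutative ring. For odd
$N$ we find that the orders with subspace $U(\cA)$ are, up to isomorphism,
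exactly $\cA$ and $\bar\cA$, and these have different parities. Also, for
odd $N$ an automorphism of $\cA$ fixes $\cA[m+1]$ pointwise, and this
space generates $\cA$.

\emph{Step 3: local structure of $\cM$.} Let $U$ be arbitrary again. The
fibre of $\cM$ at $\infty$ is hyperbolic. This is clear for even $N$ and
in situation (b). In the remaining case its Witt class is that of $(B,Q)$,
so we may check it for $U=U(\cD)$, where it follows from Step 2.

Let $x\mid\fd$. Two lifts of a basis of $\cB_x/\fd$ span a unimodular
plane $P\subset M_x$, so $M_x=P\perp P'$. The image $\phi(P')$ is
orthogonal to $\cB_x/\fd$ and hence zero. So $\nu$ is divisible by $\fd$
on $P'$. The determinant of the bilinear form on $\cM$ is a non-zero
section of a line bundle of degree $2N$, and we have just seen that it is
divisible by $\fd^2$. It follows that $(P',\nu/\fd)$ is unimodular, and
that $M_x$ is unimodular for $x\nmid\fd$.

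Scaling a binary form does not change its discriminant algebra, the
centre of its even Clifford algebra. So the discriminant algebra of $\nu$
over $L(T)$ is everywhere unramified. It splits at the rational point
$\infty$, and is therefore trivial. The residue fields are finite or
separably closed, so unimodular forms of a given even rank over $\cO_x$
are classified by their discriminant algebras. Hence for $x\mid\fd$ both
$P$ and $(P',-\nu/\fd)$ are isometric to $(\cB_x,\Nr)$. By
\eqref{eqLocal}, $(\cM_x,\nu)\cong(\cD_x,\Nr)$ at every place $x$.

\emph{Step 4: surjectivity.} The generic fibre of $\cM$ is a quaternary
form of trivial discriminant which represents $1$. So it is the norm form
of a quaternion algebra, which by Step 3 is locally isomorphic to $D$. It
is then isomorphic to $D$; in situation (b) this uses
$\mathrm{Br}(\P^1_L)=0$. Choose an isometry of the generic fibre with $D$
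taking $e$ to $1$.

An isometry $\cD_x\to\cM_x$ takes some element of norm $1$ to $1$.
Composing with multiplication by that unit, we may assume that it fixes
$1$. By Lemma \ref{lemIsom}, $\cM_x$ is a conjugate of $\cD_x$. Thus $\cM$
is an order and $\phi$ is an orientation. It is stable by \eqref{eqRes}.
For even $N$, the isometry from its fibre at $\infty$ to $\M_2(L)$ is an
isomorphism or an anti-isomorphism, again by Lemma \ref{lemIsom}. After
composing the embedding of $\cM$ in $D$ with the involution if necessary,
it is a frame. The relation $T\alpha u=\beta u$ in $M$ shows that
$\alpha u\in\cM[m]$, with leading term $\la(u)$ if $N$ is even. Comparing
dimensions, $U(\cM)=U$, with the given marking.
\end{proof}

\begin{lem}\label{lemLink}
Let $N$ be odd, let $\cA$ be a stable oriented order, and put $U=U(\cA)$.
\begin{enumerate}
\item The map $\cA'\mapsto E=\phi((\cA+\cA')[m])$ is a bijection from the
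neighbours of $\cA$ at $\infty$ to the links containing $U$.
\item $\cA'$ is stable if and only if $[\Nr]_{N-2}$ is non-zero on $E$. In
that case $E$ joins $U$ to $U(\cA')$ and to no other subspace.
\item If $N\geq5$, at most two links join $U$ to itself.
\end{enumerate}
\end{lem}
\begin{proof}
By Step 2, $U^\perp=\phi(\cA[m+1])$, and the leading term identifies
$U^\perp/U$ with the matrix algebra $M_\infty/T^{-1}M_\infty$. The trace
and determinant become $[\Tr]_{m+1}$ and $Q$. So the links containing $U$
correspond to the lines of nilpotent matrices. By \eqref{eqNb}, so do the
neighbours, through $(M_\infty+M'_\infty)/M_\infty$. This proves (1).

With $b,c$ as in \S\ref{ssOr}, we have $[\Nr]_{N-2}=bc$ on $E$, and the
kernels of $b$ and $c$ on $E$ are $U$ and $\phi(\cA'[m])$. By
Riemann--Roch, $\cA'$ is stable if and only if $\dim\cA'[m]=N-2$, that is,
$c\neq0$ on $E$. Unique factorization gives the rest of (2).

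If $m\geq1$, the vector bundle $(\cA/\cO)(m)$ has a non-zero section, and
so has one which does not vanish at $\infty$. Thus some $w\in\cA[m]$ has a
non-scalar leading term $X$. If $E$ joins $U$ to itself, then
$[\langle u,\phi(w)\rangle]_{N-2}=0$ for $u\in E$. This says that the
nilpotent line of $E$ is orthogonal to $X$, or equivalently that its
kernel is an eigenline of $X$. There are at most two eigenlines.
\end{proof}

\section{The quotient graph}

In this section $L=\F_q$, and $D$, $\La$, $\G$ are as in the introduction.
We use the conventions of \cite{Serre}: an edge has an origin, a terminus
and an inverse.

\begin{defn}\label{defGraph}
Let $\cG$ be the following graph.

\emph{$N$ odd.} The vertices are the pairs $(U,\eps)$ with $U\subset B$
admissible and $\eps\in\Z/2\Z$. The edges go from a vertex $(U,\eps)$ to a
vertex $(U',\eps+1)$, and there is one for each link joining $U$ to $U'$.
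The inverse edge is given by the same link.

\emph{$N$ even.} The vertices are the marked admissible subspaces
$(U,\la)$, with $\la$ taken up to conjugation by $\GL_2(\F_q)$. There is
no edge from $(U,\la)$ to $(U',\la')$ unless $E=U\cap U'$ has dimension
$N-1$. In that case the edges are the ordered pairs $(\ell,\ell')$ of
linear forms on $E$ such that, after conjugating $\la$ and $\la'$,
\begin{equation}\label{eqTri}
\la|_E=\begin{pmatrix}\ell&*\\0&\ell'\end{pmatrix},\qquad
\la'|_E=\begin{pmatrix}\ell'&*\\0&\ell\end{pmatrix}.
\end{equation}
The inverse edge is given by $(\ell',\ell)$.
\end{defn}

The definition involves only the finite commutative ring $B$. To compare
$\cG$ with $\G\bs\cT$, fix an orientation $\phi$ of $\La$. A vertex $v$ of
$\cT$ is a maximal order $M_v$ of $D_\infty$, so it gives an oriented
order $\cA^v=(\La,M_v)$.

\begin{thm}\label{thmMain}
For every $q$, $R$ and $\fn$ there is an isomorphism of graphs
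\[
\G\bs\cT\cong\cG .
\]
It takes the class of $v$ to the subspace $\phi(\La\cap T^mM_v)$, together
with the parity of $\cA^v$ if $N$ is odd, and with the leading term if $N$
is even.
\end{thm}
\begin{proof}
Let $\A_f$ be the ring of finite adeles of $F$. By Lemma \ref{lemOr},
$D^\times(\A_f)$ acts transitively on the oriented Eichler $A$-orders of
level $\fn$, and the stabilizer of $(\La,\phi)$ is
$\A_f^\times\widehat\La^\times$. Since $A$ is principal, strong
approximation \cite[Ch. III]{Vigneras} gives
$D^\times(\A_f)=D^\times\widehat\La^\times$. So $D^\times$ is already
transitive, with stabilizer $F^\times\G$. Thus $v\mapsto\cA^v$ identifies
the vertices of $\G\bs\cT$ with the isomorphism classes of oriented
orders, and the edges with the classes of ordered pairs of neighbours at
$\infty$. All these orders are stable. For odd $N$ the theorem now follows
from Proposition \ref{propCore}(1) and Lemma \ref{lemLink}.

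Let $N$ be even. Proposition \ref{propCore}(2) gives the bijection on
vertices. A frame of $\cA$ singles out the neighbour $\cA'$ for which
$M_\infty\cap M'_\infty$ reduces to the upper triangular matrices. So, by
the same proposition, the edges of $\G\bs\cT$ correspond to the marked
subspaces $(U,\la)$ up to conjugation by upper triangular matrices.

Let $\cA$, $\cA'$ be neighbours, with subspaces $U$, $U'$. Norms on
$(\cA+\cA')[m]$ have degree at most $2m+1<N$, so $\phi$ is injective on
this space. Hence
\[
E:=U\cap U'=\phi((\cA\cap\cA')[m]).
\]
The dual of $H^1((\cA\cap\cA')(m))$ is
$M^\#\cap T^{-m-2}(M_\infty+M'_\infty)$. Its elements have norms in
$\fd^{-1}A$ of degree at most $-2m-3<-N$, so it is zero. Therefore
$\dim E=N-1$. In particular, the lower left entry of a marking is never
identically zero. By \eqref{eqNb}, the two leading terms have the form
\eqref{eqTri} on $E$. This defines a morphism of graphs
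$\G\bs\cT\to\cG$.

We claim that two markings $\la_1,\la_2$ of $U$ which are upper triangular
on a hyperplane $E$, with the same diagonal there, are conjugate by an
upper triangular matrix. Write
$\la_i=\left(\begin{smallmatrix}a_i&b_i\\c_i&d_i\end{smallmatrix}\right)$.
Both $c_i$ have kernel $E$, so after a diagonal conjugation $c_1=c_2$.
Next, $a_1-a_2$ is a multiple of $c_1$, so after a unipotent conjugation
$a_1=a_2$. The two markings have the same trace and determinant. Hence
$d_1=d_2$ and $(b_1-b_2)c_1=0$, which proves the claim.

The claim shows that the morphism is injective on edges. Now take an edge
of $\cG$, with $\la$ and $\la'$ as in \eqref{eqTri}. The marked subspace
$(U,\la)$ defines an edge of $\G\bs\cT$. Its image in $\cG$ is given by
the same $E$ and $(\ell,\ell')$, and ends at some $(U'',\la'')$. Since
$E^\perp/E$ is a hyperbolic plane, $E$ lies in exactly two $N$-dimensional
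subspaces on which $Q$ vanishes. One of them is $U$, so $U''=U'$. By the
claim, $\la''$ is conjugate to $\la'$. So the morphism is surjective on
edges.
\end{proof}

Put $\wp=1$ if all prime factors of $\fr$ have odd degree and all prime
factors of $\fn$ have even degree, and $\wp=0$ otherwise. Let $\omega$ be
the number of distinct prime factors of $\fd$.

\begin{cor}\label{corTerm}
The graph $\G\bs\cT$ is bipartite and its vertices have degree $1$ or
$q+1$. The vertices of degree $1$ are the subspaces
\[
\iota\big(\{f\in\F_{q^2}[T]\mid\deg f\leq m\}\big),
\]
marked by $[f]_m\in\F_{q^2}\subset\M_2(\F_q)$, where
$\iota:\F_{q^2}[T]/\fd\to B$ is an isomorphism of $A$-algebras. There are
$2^{\omega-1}\wp$ of them.
\end{cor}
\begin{proof}
The parity gives the bipartition. The stabilizer of $v$ in $\G$ is the
unit group of $\cA^v[0]$. This is a finite subring of $D$, hence $\F_q$ or
$\F_{q^2}$. In the first case the image of $v$ has degree $q+1$. In the
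second it has degree $1$, since $\F_{q^2}^\times/\F_q^\times$ acts simply
transitively on $\P^1(\F_q)$. In that case $\cA^v[m]$ has even dimension,
so $N$ is even and $\cA^v[m]=\bigoplus_{i\leq m}\F_{q^2}T^i$. The map
$\iota$ induced by $\phi$ preserves non-degenerate forms, so it is an
isomorphism.

Conversely, there are $2^\omega\wp$ isomorphisms $\iota$, and $\wp=1$
forces $N$ to be even. Each $\iota$ gives a marked admissible subspace;
for (4), multiply an element of largest degree by $T$. The marking is
centralized by $\F_{q^2}^\times$, so the vertex has degree $1$. The
elements of constant norm in the subspace form $\iota(\F_{q^2})$. Hence
the subspace determines $\iota$ up to $\mathrm{Gal}(\F_{q^2}/\F_q)$.
\end{proof}

\begin{cor}\label{corMult}
If $N\neq3$, there are at most two edges of $\G\bs\cT$ with a given origin
and terminus.
\end{cor}
\begin{proof}
For even $N$, the sum and product of $\ell$ and $\ell'$ are determined by
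$E$. For odd $N$, a link joining $U\neq U'$ must be $U+U'$, and the case
$U=U'$ is Lemma \ref{lemLink}(3).
\end{proof}

\begin{rem}
The formulas in \cite[Thm. 3.4]{PapTrees} give
$(q-1)^{-2}\prod_{x\in R}(q^{\deg x}-1)$ unoriented edges when $\fn=1$. We
do not reprove this count. Edge stabilizers are $\F_q^\times$, so for
general $\fn$ it is multiplied by the index $\#\P^1(A/\fn)$. For odd $N$,
dividing by $q+1$ gives the number of admissible subspaces.
\end{rem}

\section{Modular curves}\label{SecMC}

Now let $\fn=1$, so that $\cD$ is a maximal order over $\P^1_{\F_q}$. Let
$L$ be a separably closed extension of $F$. We write $\theta$ for the
image of $T$ in $L$, keeping $T$ for the coordinate on $\P^1_L$. Base
change along the $q$-th power map of $L$ is denoted by $\tau$. The algebra
$D_L=D\otimes_{\F_q(T)}L(T)$ is split.

After its generic fibre is trivialized, a \emph{$\cD$-elliptic sheaf} over
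$L$ is a chain of right $\cD_L$-lattices
$\cE_i\subset\cE_{i+1}\subset D_L$, together with $t\in D_L^\times$, such
that
\[
\cE_{i+2}=\cE_i(\infty),\qquad\deg\cE_i=\deg\cD+2i,\qquad
t\cdot\tau\cE_i\subset\cE_{i+1},
\]
the last quotient being supported at $\theta$; see \cite{LRS}. The $\cE_i$
are locally free over $\cD_L$, since at a place in $R$ they descend by
Lang's theorem to lattices over a maximal order. We use two known facts.
\begin{itemize}
\item The moduli stack of these objects is a smooth Deligne--Mumford stack
over $F$, and its coarse space $X^R$ is a smooth, projective,
geometrically irreducible curve \cite{LRS}, \cite{BS}, \cite{PapLocal}.
\item Away from finitely many points of $X^R$, the only endomorphisms of
the chain $(\cE_i)$ commuting with $t\tau$ are the elements of $\F_q$
\cite{PapGenus}, \cite{PapDS}.
\end{itemize}
By the first fact the stack is generically an \'etale gerbe over $X^R$. So
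the $L$-points of $X^R$ over its generic point correspond bijectively to
the isomorphism classes of sheaves over $L$ lying above that point. We
call these sheaves \emph{generic}.

For odd $N$, let $S$ be the divisor of zeros of $\fr$ and put
$\widetilde B=B$. For even $N$, add $\infty$ to $S$ and put
$\widetilde B=B\times\F_q\times\F_q$, with elements $(u,a,d)$ and
involution $(\bar u,d,a)$; put also $\sigma(u,a,d)=(u,d,a)$. In both cases
$\deg S=2m+3$. On $\widetilde B_L=\widetilde B\otimes_{\F_q}L$ consider
the quadratic forms
\[
Q=[\Nr(u)]_{N-1},\qquad Q_\theta=[(T-\theta)\Nr(u)]_{N-1}-ad ,
\]
where products are reduced modulo $\fr$. Let $P$ be the space of elements
$(f,[f]_m,[f]_m)$ with $f\in L[T]$, $\deg f\leq m$. For odd $N$, omit the
last two coordinates throughout.

A subspace $U\subset\widetilde B_L$ is \emph{admissible} if it has
dimension $2m+1$, contains $P$, and $Q$ and $Q_\theta$ vanish on it. A
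subspace $E_\theta$ of dimension $2m+2$ \emph{joins $U$ to $U'$ at
$\theta$} if $e+\bar e\in P$ and $Q_\theta(e)=0$ for all $e\in E_\theta$,
and $Q|_{E_\theta}$ is a product of two linear forms with kernels $U$ and
$U'$.

These are the notions of Definition \ref{defAdm} in situation (b), for the
divisor $S$ and with $\theta$ as the point at infinity. To see this,
regard $\widetilde B_L$ as an $\cO_S$-algebra twisted by $\cO(m)$.
Condition (3) says that norms extend to sections of $\cO(2m)$. On a link,
traces extend to sections of $\cO(m)$, norms extend to sections of
$\cO(2m)$ with at most a simple pole at the chosen point, and the form to
be factored is the polar part. In the coordinate $T$, a norm extends with
at most a simple pole at $\theta$ exactly when $Q_\theta=0$, and its
residue there is $-\fr(\theta)Q$. So the results of \S\ref{SecCore} apply.

\begin{defn}
Let $Z$ be the reduced locally closed subscheme of a product of
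Grassmannians over $F$ with the following $L$-points.

\emph{$N$ even.} The pairs $(U,E_\theta)$ such that $U$ is admissible and
$E_\theta$ joins $U$ to $\sigma\tau U$ at $\theta$.

\emph{$N$ odd.} The tuples $(U_0,U_1,E,E_\theta)$ such that $U_0$ and
$U_1$ are admissible, $E$ is a link joining $U_0$ to $U_1$ as in
Definition \ref{defAdm}, $E_\theta$ joins $U_1$ to $\tau U_0$ at $\theta$,
and
\begin{equation}\label{eqRefl}
Q(e)\,Q(u,u')=Q(u,e)\,Q(u',e)\qquad
(u\in E,\ u'\in\tau E,\ e\in E_\theta).
\end{equation}
\end{defn}

\begin{thm}\label{thmCurve}
For every $q$ and $R$, the scheme $Z$ has exactly one irreducible
component of positive dimension. This component is birational to $X^R$
over $F$.
\end{thm}

The proof requires two lemmas. In the first, orders have discriminant
$\fr$.

\begin{lem}\label{lemDict}
The isomorphism classes of $\cD$-elliptic sheaves over $L$ correspond
bijectively to the isomorphism classes of the following data: an oriented
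order $\cA_0$ of parity $0$; a neighbour $\cA_1$ of $\cA_0$ at $\infty$;
neighbours $\cA_i^\theta$ of $\cA_i$ at $\theta$, for $i=0,1$, with the
same completion at $\theta$; and an inner automorphism $f$ of $D_L$ with
\[
f(\tau\cA_0)=\cA_1^\theta,\qquad f(\tau\cA_1)=\cA_0^\theta
\]
as oriented orders.
\end{lem}
\begin{proof}
Given a sheaf, let $\cA_i$ be the left order of $\cE_i$, oriented by means
of local generators of $\cE_i$. The generators do not matter, because $B$
is commutative. Let $\cA_i^\theta$ be the left order of
$t\cdot\tau\cE_{i-1}$, and let $f$ be conjugation by $t$.

Conversely, by Lemma \ref{lemOr}, $\cA_0$ is the oriented left order of a
locally free lattice $\cE_0$, which is unique up to twisting by a divisor.
As $\eps(\cA_0)=0$, we can arrange that $\deg\cE_0=\deg\cD$, and then
$\cE_0$ is unique up to $L(T)^\times$. The order $\cA_1$ determines the
chain $(\cE_i)$, and the $\cA_i^\theta$ determine sublattices
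$\cE_i^\theta\subset\cE_i$ of colength $2$. Let $f$ be conjugation by $t$.
The lattices $t\cdot\tau\cE_0$ and $\cE_1^\theta$ have the same oriented
left order and the same degree. After scaling $t$ by an element of
$L(T)^\times$ they are equal, and then
$t\cdot\tau\cE_i=\cE_{i+1}^\theta$ for all $i$. This determines $t$ up to
$L^\times$. Every element of $L^\times$ is a $(q-1)$-st power, so the
remaining choices give isomorphic sheaves.
\end{proof}

For an order with discriminant divisor $S$, put
$\mu(\cA)=\dim\fP[m+1]$. By \eqref{eqStable}, it vanishes exactly when
$\cA$ is stable.

\begin{lem}\label{lemUnst}
Let $\cA$, $\cA'$ be orders with discriminant divisor $S$ which are
neighbours at a point $z$. If $\mu(\cA)=\mu(\cA')>0$, then
$H^0(\cA)=H^0(\cA')$, and this algebra has dimension $2$.
\end{lem}
\begin{proof}
The trace and norm of an element of $\fP[m+1]$ are sections of
$\cO(m+1)(-S)$ and $\cO(2m+2)(-S)$, so they vanish. Two nilpotent elements
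of $D_L$ are orthogonal only if they are proportional. Hence $\fP[m+1]$
spans a nilpotent line over $L(T)$, and so does $\fP'[m+1]$. By
\eqref{eqNb}, the intersections of $\fP$ and $\fP'$ with any one nilpotent
line have degrees differing by $1$. Since $\mu(\cA)=\mu(\cA')>0$, the two
lines are different.

Take non-zero $n\in\fP[m+1]$ and $n'\in\fP'[m+1]$. By Lemma \ref{lemOr}
and \eqref{eqNb}, $nn'$ is a section of $(\cA\cap\cA')(2m+2)(z-S)$. Its
trace is a non-zero section of $\cO(2m+2)(z-S)$, which has degree $0$. It
follows that $\mu(\cA)=1$, and that $h=nn'/\Tr(nn')$ is a global
idempotent of $\cA\cap\cA'$ of trace $1$. Since $\mu(\cA)<m+2$, we have
$H^0(\fP)=0$. As $\cA/\fP$ is commutative, $h\cA(1-h)$ and $(1-h)\cA h$
lie in $\fP$. Therefore $H^0(\cA)=Lh+L(1-h)$, and likewise for $\cA'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmCurve}]
Use the notation of Lemma \ref{lemDict}. For even $N$, the order
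$\cI=\cA_0\cap\cA_1$ has discriminant divisor $S$. Orienting it at
$\infty$ amounts to ordering the pair $(\cA_0,\cA_1)$, and we give it the
parity of $\cA_0$. Put $\cI^\theta=\cA_0^\theta\cap\cA_1^\theta$. Call a
sheaf \emph{stable} if $\cI$ is stable ($N$ even), or if $\cA_0$ and
$\cA_1$ are stable ($N$ odd). We first show that $Z(L)$ is the set of
isomorphism classes of stable sheaves.

For even $N$, the data of Lemma \ref{lemDict} consist of an oriented order
$\cI$ of parity $0$, a neighbour $\cI^\theta$ at $\theta$, and an
isomorphism $f:\sigma\tau\cI\to\cI^\theta$, where $\sigma$ reverses the
orientation at $\infty$. Both $\sigma\tau\cI$ and $\cI^\theta$ have parity
$1$. By Proposition \ref{propCore}(1), a stable $\cI$ corresponds to an
admissible $U$, and $f$ exists exactly when $\cI^\theta$ is stable with
subspace $\sigma\tau U$. It is then unique. By Lemma \ref{lemLink}, such
neighbours correspond to the subspaces $E_\theta$.

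For odd $N$, the same results identify the tuples $(U_0,U_1,E,E_\theta)$,
with \eqref{eqRefl} omitted, with the classes of stable
$\cA_0,\cA_1,\cA_1^\theta$ equipped with an isomorphism
$f:\tau\cA_0\to\cA_1^\theta$. We must check that \eqref{eqRefl} is
equivalent to $f(\tau\cA_1)=\cA_0^\theta$. Let
$v\in(\cA_1+\cA_1^\theta)[m+1]$ have leading term $v_\infty$. The residue
theorem for $\Nr(v)\,dT/\fr$ gives
\[
Q(\phi(v))=\det(v_\infty)+b(v)c(v),
\]
where $b$ and $c$ are suitably scaled linear forms vanishing on $\cA_1$
and $\cA_1^\theta$ respectively. Lift $u\in E$ to $\cA_1[m+1]$,
$u'\in\tau E$ to $\cA_1^\theta[m+1]$, and $e\in E_\theta$ to
$(\cA_1+\cA_1^\theta)[m]$. Then $b(u)=c(u')=0$ and $e_\infty=0$, so
polarization gives
\[
Q(e)\,Q(u,u')-Q(u,e)\,Q(u',e)=Q(e)\,\langle u_\infty,u'_\infty\rangle .
\]
The $u_\infty$ and the $u'_\infty$ span the nilpotent lines attached to
the neighbours $\cA_0^\theta$ and $f(\tau\cA_1)$ of $\cA_1^\theta$ at
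$\infty$. These lines coincide if and only if they are orthogonal. Since
$Q\neq0$ on $E_\theta$, this is equivalent to \eqref{eqRefl}.

Next we show that generic sheaves are stable. For even $N$, $f$ gives
$\mu(\cI^\theta)=\mu(\cI)$. For odd $N$ it gives
$\mu(\cA_1^\theta)=\mu(\cA_0)$. In that case let $\fP$ be the ideal of
$\cD$ from Lemma \ref{lemOr}. The Atkin--Lehner automorphism
$\cE_i\mapsto\cE_{i+N}\fP$ of $X^R$ preserves the generic point and
interchanges the underlying orders $\cA_0$ and $\cA_1$. So a generic sheaf
also has $\mu(\cA_0)=\mu(\cA_1)$. If a generic sheaf were unstable, Lemma
\ref{lemUnst} would therefore give, for either parity of $N$, a
two-dimensional algebra $H\subset H^0(\cA_0\cap\cA_1)$ with $f(\tau H)=H$.
By Lang's theorem, the fixed points of $f\tau$ on $H$ form a
two-dimensional $\F_q$-algebra. These are endomorphisms of the sheaf,
contrary to the second fact above.

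Our bijections are compatible with embeddings of separably closed fields.
Take for $L$ a separable closure of $F(X^R)$. The tautological generic
sheaf gives $z\in Z(L)$. This point is Galois invariant, so its residue
field $\kappa$ lies in $F(X^R)$. In turn, $z$ comes from a sheaf over the
separable closure of $\kappa$ whose class is Galois invariant. Hence
$\kappa=F(X^R)$. Any point of $Z$ with a non-generic sheaf is algebraic
over $F$, since that sheaf can be defined over $\bar F$ after extension of
scalars. So $z$ is the only non-closed point of $Z$.
\end{proof}

\section{Explicit examples}\label{SecEx}

Assume that $q$ is odd and $\fn=1$. Then $B=(A/\fr)[\sqrt\delta]$, with
$\delta$ as in the introduction. Admissible subspaces and links come from
orders, so they are stable under the involution. Each is therefore the sum
of the polynomials of degree at most $m$ and a space of elements
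$f\sqrt\delta$. Since $\Nr(f\sqrt\delta)=-\delta f^2$, Theorem
\ref{thmMain} and Lemma \ref{lemLink} give the description stated in the
introduction. Below, products are reduced modulo $\fr$, and
$\tau f=\sum f_i^qT^i$ for $f=\sum f_iT^i$.

\begin{example}
Let $N=2$. Then $U=P$, and $X^R$ is the conic
$s^2=[(T-\theta)\delta f^2]_1$; cf. \cite{PapLocal}.
\end{example}

\begin{example}
Let $N=3$. The only admissible subspace is $\F_q$, and $\cG$ has two
vertices joined by $q+1$ edges, as was shown in \cite{PapTrees}. Put
$b(f,g)=[(T-\theta)\delta fg]_2$. In the definition of $Z$, the link $E$
is a point $f$ of the conic $[\delta f^2]_2=0$, and $E_\theta$ is a point
$e$ of the conic $b(e,e)=0$. Condition \eqref{eqRefl} says that the
reflection in $e$ takes the point $\tau f$ to $f$. When these points
differ, this means that $e$ is on the line through them. So $X^R$ is
birational to the double cover of a conic given by
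\[
[\delta f^2]_2=0,\qquad y^2=b(f,\tau f)^2-b(f,f)\,b(\tau f,\tau f).
\]
\end{example}

\begin{example}
Let $N=4$. The admissible subspaces of $B$ are the $2(q+1)$ lines on the
split quadric $[\delta f^2]_3=0$ in $\P^3$. A marking is a
norm-preserving linear map from the binary form $-[\delta f^2]_2$ to the
matrices of trace zero, and such a map always exists. Its image is
non-degenerate because markings are never triangular, so by Witt's theorem
it is unique up to conjugation. Thus the vertices of $\G\bs\cT$ are the
lines on the quadric. Two lines meeting at the point $f$ are joined by as
many edges as $[\delta f^2]_2$ has square roots in $\F_q$. This is a
quaternionic form of the formula in \cite{Kon}.

At the generic point of $Z$ we have $U\neq\sigma\tau U$, since by Lemma
\ref{lemLink}(3) equality leaves only finitely many possibilities. Hence
$E_\theta=U+\sigma\tau U$ there, and $X^R$ is birational to a component of
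the curve in $\P^4$ with equations
\[
[\delta f^2]_3=0,\qquad[\delta f^2]_2=s^2,\qquad
[(T-\theta)\,\delta f\cdot\tau f]_3+s^{q+1}=0 .
\]
\end{example}

\begin{example}
Let $N=5$. Each side of $\G\bs\cT$ is the set of $\F_q$-points of the
quartic del Pezzo surface $[\delta f^2]_4=[\delta f^2]_3=0$. Distinct
points $f$, $g$ are adjacent exactly when $[\delta fg]_4=0$.

For instance, take $q=3$ and $\fr=T^5-T$. Record $f$ by its values
$(a,b,c,z)$ at $0,1,-1,i$, where $i^2=-1$, and take
$\delta=(-1,-1,-1,1+i)$. The surface is
\[
a^2-b^2-c^2+\Tr_{\F_9/\F_3}((1+i)z^2)=0,\qquad
c^2-b^2+\Tr_{\F_9/\F_3}((i-1)z^2)=0 .
\]
Its rational points are $(0,1,0,\pm(1-i))$ and $(0,0,1,\pm i)$. Each point
is adjacent to both points of the other pair, and not to the other point
of its own pair. So $\G\bs\cT$ is the graph of a cube in which four
parallel edges have been doubled.
\end{example}

\end{document}
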